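# ORTHONORMAL SCALE FUNCTIONS: A DIRECT APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Dobrić, Gundy, and Hitczenko gave a sufficient condition for a periodic filter to generate a function with orthonormal translates. They also proved a converse for continuous infinite products, and constructed an example in which the orthonormality identity fails at exactly two points. We derive these results from one inequality for finite sums. Dominated convergence then gives the sufficient condition, and the divergence of the harmonic series gives the example. No measure on a sequence space is needed. We also show that continuity of the filter, which the original argument uses at one point, cannot be omitted there.

**Introduction.**

Write $\hat\phi(\xi)=\int\phi(x)e^{-2\pi ix\xi}\,dx$. A function $\phi\in L^2(\mathbf R)$ is an orthonormal *scale function* when, for almost every $\xi$,

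(a) $\hat\phi(2\xi)=m(\xi)\hat\phi(\xi)$, where $m$ has period one;

(b) $\sum_{k\in\mathbf Z}|\hat\phi(\xi+k)|^2=1$;

(c) $|\hat\phi(\xi/2^j)|\to1$ as $j\to\infty$.

(See [8], Chapter 7.) The function $M=|m|^2$ then satisfies $M(\xi)+M(\xi+1/2)=1$ a.e., and $|\hat\phi(\xi)|^2=\prod_{j\ge1}M(\xi/2^j)$ a.e. In a construction, $M$ is chosen first, and the difficulty is to decide whether the product satisfies (b).

For smooth filters, Mallat [10] found a sufficient condition and Cohen [1] a necessary and sufficient one. Dobrić, Gundy, and Hitczenko ([4], Theorem 2) determined how much of Cohen's criterion survives without smoothness. They regard the partial products as probabilities on binary sequences and prove that these are tight. Most of the labor goes into their example, a filter with logarithmic cusps, for which tightness comes from splitting integers according to their binary digits.

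Gundy [5], [6], [7] and Jonsson [9] developed the probabilistic method further. The closest predecessor of our treatment of the example is Jonsson's paper, which covers a much wider class of exceptional sets and includes an account of Gundy's constructions. There the sum in (b) is identified with the probability that a Markov process converges to $0$ or $1$. Lévy's conditional Borel–Cantelli lemma then shows that this probability is one.

Our purpose is to prove the theorem of [4] from the products alone. The lemma below bounds the defect in (b) by a weighted part of the series in (b) itself. Since that series converges, the defect must vanish. This replaces the sequence space, the tightness criterion, and the digit analysis of [4]. It also replaces the Markov process, the identification of the sum, and the Borel–Cantelli argument of [9].

Several ingredients are borrowed. The comparison of partial products with the full product on a well-chosen set of representatives is Cohen's. The compactness and uniform continuity steps in part (ii) follow [4], as does the idea of adding cusps to Cohen's example. A filter equal to one near the origin, and the distance estimate that produces the harmonic series, appear in [9]. A related divergent-series criterion was used by Dai, He, and Lai [3] for exponential bases on Cantor measures. No result from these papers is assumed.

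**The direct approach.**

*The products.* Let $M:\mathbf R\to[0,1]$ have period one and satisfy
$$M(0)=1,\qquad M(\xi)+M(\xi+1/2)=1. \tag{1}$$
Set $F_N(x)=\prod_{j=1}^N M(x/2^j)$, with $F_0=1$. The function $F_N$ has period $2^N$. As $N\to\infty$ it decreases to a limit $F$, and
$$F(x)=F_N(x)\,F(x/2^N). \tag{2}$$
In the notation of [4],
$$P_\xi(k)=F(\xi+k),\qquad P_\xi(\mathbf Z)=\sum_{x\in\xi+\mathbf Z}F(x).$$

Call $X\subset\xi+\mathbf Z$ an *$N$-transversal* if it contains exactly one point from each of the $2^N$ classes of $\xi+\mathbf Z$ modulo $2^N$. For every such set,
$$\sum_{x\in X}F_N(x)=1. \tag{3}$$
Indeed, by periodicity we may take $X=\xi+\{0,\dots,2^N-1\}$. Then (3) follows by induction from $F_N(x)+F_N(x+2^{N-1})=F_{N-1}(x)$, a consequence of (1).

Since $F\le F_N$, and every finite subset of $\xi+\mathbf Z$ lies in some transversal, we have $P_\xi(\mathbf Z)\le1$. In particular, the periodic function
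$$G(\xi)=\max_{k\in\mathbf Z}F(\xi+k)$$
is well defined.

LEMMA. *Let $X\subset\xi+\mathbf Z$ be an $N$-transversal on which $F(x/2^N)\ge\delta>0$. Then*
$$\delta\,\bigl(1-P_\xi(\mathbf Z)\bigr)\le\sum_{x\in X}F(x)\bigl(1-F(x/2^N)\bigr).$$

**Proof.** By (3) and (2),
$$1-P_\xi(\mathbf Z)\le\sum_{x\in X}\bigl(F_N(x)-F(x)\bigr)=\sum_{x\in X}F_N(x)\bigl(1-F(x/2^N)\bigr).$$
By (2) again, $\delta F_N(x)\le F(x)$ on $X$. ∎

**Definition:** *Condition (C)* holds if there is a $\delta>0$ such that $G(\xi)\ge\delta$ for almost every $\xi$. That is, for almost every $\xi$, some integer $k(\xi)$ satisfies $P_\xi(k(\xi))\ge\delta$.

THEOREM (Dobrić, Gundy, and Hitczenko [4]).

(i) *Condition (C) implies that $P_\xi(\mathbf Z)=1$ for almost every $\xi$.*

(ii) *Suppose that $F$ is continuous. Then $P_\xi(\mathbf Z)=1$ for every $\xi$ if and only if (C) holds with no exceptional set. If $M$ is also continuous, then (C) itself implies that $P_\xi(\mathbf Z)=1$ for every $\xi$.*

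(iii) *There is a continuous $M$, equal to one near the origin and hence infinitely differentiable there, with the following properties: $F$ is continuous, $P_\xi(\mathbf Z)=0$ at $\xi=1/3$ and $\xi=2/3$, and $P_\xi(\mathbf Z)=1$ at all other points of $[0,1]$. For this $M$, condition (C) fails for every $\delta>0$.*

**Remark 1.** As in the proof in [4], the number $\delta$ does not depend on $\xi$. This is essential. For $M(\xi)=\cos^2 3\pi\xi$, the product $F(x)=\bigl(\sin(3\pi x)/(3\pi x)\bigr)^2$ is positive almost everywhere, but $\int_0^1P_\xi(\mathbf Z)\,d\xi=\int_{\mathbf R}F=1/3$.

**Remark 2.** The statement of (ii) in [4] mentions only the continuity of $F$, but its proof uses the uniform continuity of $M$. We have written that hypothesis where it is used. Without it the assertion is false, as we show after the proof of the theorem.

**Remark 3.** For (i), it is enough that the second identity in (1) hold almost everywhere. Correcting $M$ on a null set changes $G(\xi)$ and $P_\xi(\mathbf Z)$ only on a null set.

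**Proof of (i).** Let $D=\{G<\delta\}$, and take $\xi$ outside the null set $\bigcup_{N\ge1,\,k\in\mathbf Z}(2^ND-k)$. For $x\in\xi+\mathbf Z$ and $N\ge1$ we have $x/2^N\notin D$, so $F\bigl((x+2^Nl)/2^N\bigr)\ge\delta$ for some integer $l$. Thus each class modulo $2^N$ has a representative of the kind the lemma requires, and
$$\delta\,\bigl(1-P_\xi(\mathbf Z)\bigr)\le\sum_{x\in\xi+\mathbf Z}F(x)\bigl(1-F(x/2^N)\bigr)\qquad\text{for all }N\ge1.$$
If $F(x)>0$, then $F(x/2^N)=F(x)/F_N(x)\to1$. So each term tends to zero, and the terms are dominated by the summable sequence $F(x)$. Hence $P_\xi(\mathbf Z)=1$. Note that no $\xi$ has been excluded when $D$ is empty. ∎

**Proof of (ii).** The function $G$ is periodic and, being a supremum of continuous functions, lower semicontinuous. It therefore attains its minimum. So if $G>0$ everywhere, then (C) holds with no exceptional set. By the proof of (i), the latter gives $P_\xi(\mathbf Z)=1$ everywhere, and this in turn gives $G>0$ everywhere. The three properties are thus equivalent.

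Now assume (C), let $M$ be continuous, and fix $\xi$. We must show that $G(\xi)>0$. Choose $\eta>0$ so that $|M(s)-M(t)|<\delta$ whenever $|s-t|<\eta$. By (C), there are $\xi'$ and $k$ with $|\xi'-\xi|<\eta$ and $F(\xi'+k)\ge\delta$. Every factor of $F(\xi'+k)$ is at least $\delta$, so every factor of $F(\xi+k)$ is positive. Since $F\bigl((\xi+k)/2^N\bigr)\to F(0)=1$, formula (2) gives $F(\xi+k)>0$. ∎

**Proof of (iii).** Choose a continuous $M:[0,1/4]\to[0,1]$ such that
$$M=1\ \text{ on }[0,\tfrac18],\qquad M(\tfrac16)=0,\qquad M(\tfrac14)=\tfrac12,\qquad M(t)\ge\frac1{\log_2\bigl(1/|t-\frac16|\bigr)}\quad(t\ne\tfrac16).$$
This is possible because the lower bound is continuous, is less than $1/2$, and tends to zero at $1/6$. Extend $M$ evenly to $[-1/4,1/4]$, and then to $\mathbf R$ by (1). The extension is continuous because $M(\pm1/4)=1/2$. We have
$$F(t)=1\quad(|t|\le\tfrac14),\qquad F(t)=M(|t|/2)\quad(|t|\le\tfrac12). \tag{4}$$
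By (2), $F=F_N$ on $[-2^{N-2},2^{N-2}]$, so $F$ is continuous.

Let $E=\mathbf Z\pm\frac13$. If $x\in E$, then $3x=2^jq$ with $j\ge0$ and $q\equiv\pm1\pmod 6$. Thus $F(x)$ has the factor $M(x/2^{j+1})=M(q/6)=0$. So $P_\xi(\mathbf Z)=0$ for $\xi\in E$, and (C) fails by (ii).

If $\xi\notin E$, write $\operatorname{dist}(\xi,E)=2^{1-a}$, where $a>0$. Take the $N$-transversal $X=(\xi+\mathbf Z)\cap[-2^{N-1},2^{N-1})$. Since $\pm2^N/3\in E$, every $x\in X$ satisfies
$$\Bigl|\frac{|x|}{2^{N+1}}-\frac16\Bigr|=2^{-N-1}\Bigl||x|-\frac{2^N}3\Bigr|\ge2^{-N-a}.$$
By (4), $F(x/2^N)\ge1/(N+a)$ on $X$, and $F(x/2^N)=1$ when $|x|\le2^{N-2}$. The lemma now gives
$$\frac{1-P_\xi(\mathbf Z)}{N+a}\le\sum_{\substack{x\in\xi+\mathbf Z\\ 2^{N-2}<|x|\le2^{N-1}}}F(x).$$
Sum over $N\ge1$. The ranges on the right are disjoint, so the total is at most one. Since $\sum_N1/(N+a)=\infty$, we must have $P_\xi(\mathbf Z)=1$. This completes the proof of the theorem. ∎

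**A discontinuous filter.**

This section serves only to justify Remark 2. Nothing above depends on it.

PROPOSITION. *There is an $M$ satisfying (1) for which $F$ is continuous and (C) holds, but $P_{1/3}(\mathbf Z)=0$.*

**Proof.** For $x\in[0,1/2]$, put $Lx=x/2$ and $Rx=(1-x)/2$. For $n\ge0$, let
$$z_n=\tfrac13-\tfrac16\bigl(-\tfrac12\bigr)^n,\qquad z_n(v)=z_n+\frac{v}{30\cdot4^n},\qquad J_n=\{z_n(v):|v|\le2\}.$$
The intervals $J_n$ are disjoint and accumulate only at $1/3$. The first is $J_0=[1/10,7/30]$, and the others lie in $(1/4,13/30]$. Direct computation gives
$$Rz_n(v)=z_{n+1}(-2v),\qquad Lz_n(v)=z_0(w),\quad\text{where }\ w=5\bigl(-\tfrac12\bigr)^{n+1}+\frac{v}{2\cdot4^n}. \tag{5}$$

Define $p$ on $[0,1/2]$ as follows. On $J_n$, let $p(z_n(v))$ be $0$ for $|v|\le3/4$, be $1$ for $1\le|v|\le2$, and be linear in between. Let $p=1$ on the rest of $[0,13/30]$, and let $p$ decrease linearly from $1$ to $1/2$ on $[13/30,1/2]$. Then $p$ is continuous except at $1/3$.

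Set $M(t)=p(2|t|)$ for $|t|\le1/4$, and extend by (1). Then $M$ is even, equals one on $[-1/15,1/15]$, and is continuous outside $E/2$, where again $E=\mathbf Z\pm\frac13$. In particular, $G=1$ on $[0,1/8]$. Separating even and odd $k$ in the definition of $G$, we find
$$G(x)=\max\bigl\{p(x)\,G(Lx),\ (1-p(x))\,G(Rx)\bigr\},\qquad0\le x\le\tfrac12. \tag{6}$$

*Continuity of $F$.* Suppose that $x/2^j\in E$ for some $j\ge0$, and let $y_i=\operatorname{dist}(x/2^i,\mathbf Z)$. Then $y_j=1/3$, each $y_{i+1}$ is $Ly_i$ or $Ry_i$, and $y_i\to0$. So the sequence eventually leaves the set $\{1/3,z_0,z_1,\dots\}$. Since $R(1/3)=1/3$, $L(1/3)=z_0$, and $Rz_n=z_{n+1}$, it can leave only by moving to a point $Lz_n$. But $M$ vanishes near such a point, so $F$ vanishes near $x$. Taking $j=0$ shows that $P_{1/3}(\mathbf Z)=0$.

At any other $x$, all the factors of $F$ are continuous, and only finitely many differ from one near $x$. Hence $F$ is continuous everywhere.

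*Condition (C).* We first show by induction on $n$ that $G(Lx)=1$ for $x\in J_n$. For $n=0$ this holds because $Lx<1/8$. For $n\ge1$, formula (5) gives $Lx=z_0(w)$ with $1\le2^{n-1}|w|\le3/2$. Thus $p(R^iLx)=0$ for $0\le i\le n-2$, while $y=R^{n-1}Lx$ lies in $J_{n-1}$ and has $p(y)=1$. By (6), $G(Lx)=G(y)=G(Ly)=1$.

Next let $x=z_n(v)$ with $0<|v|\le2$, and apply (5) and (6). If $|v|\ge1$, then $G(x)=1$. If $3/4<|v|<1$, then $G(Lx)=G(Rx)=1$, so $G(x)\ge1/2$. If $|v|\le3/4$, then $G(x)=G(Rx)$, and repeated doubling of $|v|$ leads to one of the first two cases. Hence $G\ge1/2$ on $J_n\setminus\{z_n\}$.

On $[0,1/4]\setminus J_0$ we have $p(x)=1$ and $Lx\le1/8$, so $G(x)=1$. Thus $G\ge1/2$ on $[0,1/4]\setminus\{1/6\}$. Finally, if $x\ne1/3$ lies in no $J_n$, then $G(x)\ge p(x)G(Lx)\ge1/4$. Since $G$ is even and periodic, $G\ge1/4$ outside a countable set. ∎

**The multidimensional case.**

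In [4], the sufficient condition is extended to similarities of $\mathbf R^d$ by means of digit expansions and self-affine tiles. Curry [2] later extended the characterization in [5] to matrix dilations. Since our lemma allows an arbitrary transversal, it needs neither digits nor tiles.

Let $B$ be any $d\times d$ integer matrix whose eigenvalues all have modulus greater than one. Let $M:\mathbf R^d\to[0,1]$ be $\mathbf Z^d$-periodic, with
$$M(0)=1,\qquad\sum_{r\in\mathbf Z^d/B\mathbf Z^d}M(\xi+B^{-1}r)=1.$$
Put $F_N(x)=\prod_{j=1}^NM(B^{-j}x)$, and take transversals of $\xi+\mathbf Z^d$ modulo $B^N\mathbf Z^d$. Identity (3) follows from $\sum_rF_N(x+B^{N-1}r)=F_{N-1}(x)$. Because $B^{-N}\to0$, the points of a finite subset of $\xi+\mathbf Z^d$ are mutually incongruent for large $N$, so $P_\xi(\mathbf Z^d)\le1$.

The lemma and parts (i) and (ii) now hold with the same proofs, on replacing $2^N$ by $B^N$. The only other change is in (ii), where $\xi'$ is chosen so that $|\xi'-\xi|\sup_j\|B^{-j}\|<\eta$.
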